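# Random matrices: The sharp form of the law of the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be an $n\times n$ matrix with independent real entries of mean zero and variance one, and let $\kappa$ be their average fourth cumulant. Suppose that their $p$th moments are bounded, where $4<p\le 6$. We show that $|\det A_n|/\sqrt{n!}$ lies within Kolmogorov distance
$$O\big(n^{2-p/2}\log^{-1/2}n\big)$$
of the same quantity for a Gaussian matrix of size $\lceil ne^{\kappa/2}\rceil$. This order is optimal for every $p$, and the order at $p=6$ cannot be improved even for bounded entries. For i.i.d. entries we also determine the fluctuations of $\log|\det A_n|$ assuming only a finite variance. This gives a necessary and sufficient condition for the logarithmic law.

## 1. Introduction

Consider an $n\times n$ matrix $A_n$ whose entries $a_{ij}$, the *atom variables*, are independent and real, with mean zero and variance one. Let $G_n$ denote the matrix with standard Gaussian entries.

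Early work on $\det A_n$ concerned moments. The formula of Nyquist, Rice and Riordan [12] already shows that the fourth cumulant of the atoms does not disappear as $n\to\infty$. Distributional results began with the Gaussian case, where the determinant factors into independent chi variables (see Goodman [7]). This leads to the *logarithmic law*
$$\frac{\log|\det A_n|-\frac12\log (n-1)!}{\sqrt{\frac12\log n}}\to \mathbf N(0,1).\tag{1.1}$$

Girko [5, 6] stated (1.1) for general atoms. Nguyen and Vu [11] proved it for atoms with subexponential tails, with rate $\log^{-1/3+o(1)}n$, and asked whether a change of normalization could give a polynomial rate. Bao, Pan and Zhou [2] then proved (1.1) under a bounded fourth moment.

The strongest results we know of are due to Liu, Shao, Shi and Xu [10]. Under a bounded fourth moment they obtain the optimal rate $\log^{-1/2}n$ in (1.1). For atoms with bounded densities they obtain $\log^{-3/2}n$ after normalizing by the exact mean and variance. They also prove (1.1) when the variables $a_{ij}^4/\log^{1/2}(e+|a_{ij}|)$ are uniformly integrable. With bounded densities, they prove a central limit theorem whenever $\mathbf E\,a_{ij}^4/\log^{\alpha}(e+|a_{ij}|)$ is bounded for some $\alpha$. Thus the known rates are logarithmic, and the known hypotheses are within logarithmic factors of a fourth moment.

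In this paper we go past both limits. A polynomial rate is obtained by comparing $A_n$ with a Gaussian matrix of a *different size*. Write $d_K$ for the Kolmogorov distance, and $\mathcal D_m=|\det G_m|/\sqrt{m!}$.

**Theorem 1.1 (Main theorem).** *Let $4<p\le6$ and assume $\mathbf E|a_{ij}|^p\le C_0$ for all $i,j$. Put*
$$\kappa=\frac1{n^2}\sum_{i,j}(\mathbf Ea_{ij}^4-3),\qquad m=\lceil ne^{\kappa/2}\rceil .$$
*Then, for $n\ge2$,*
$$d_K\Big(\frac{|\det A_n|}{\sqrt{n!}},\ \mathcal D_m\Big)\le C(p,C_0)\,\frac{n^{2-p/2}}{\sqrt{\log n}}.\tag{1.2}$$

Under the hypothesis of [11] the error is therefore $O(1/(n\sqrt{\log n}))$. For a random sign matrix, $m=\lceil n/e\rceil$.

**Theorem 1.2 (Sharpness).** *Let $4<p\le 6$. For all large $n$ there is a symmetric variable $\xi$ with $\mathbf E\xi^2=1$, $\mathbf E\xi^4=3$ and $\mathbf E|\xi|^p\le17$ such that, when the atoms are copies of $\xi$, the left side of (1.2) is at least $c(p)\,n^{2-p/2}/\sqrt{\log n}$. For $p=6$, $\xi$ is bounded and does not depend on $n$.*

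This $\xi$ shares its first five moments with a Gaussian, so no approximation determined by those moments can do better than (1.2). If one insists on a normal limit, the question of [11] has a negative answer for every ensemble in Theorem 1.1.

**Corollary 1.3.** *Under the assumptions of Theorem 1.1, the Kolmogorov distance from $\log|\det A_n|$ to the nearest normal law is of exact order $\log^{-3/2}n$.*

Our second main result removes the moment hypothesis.

**Theorem 1.4 (Finite variance).** *Let the atoms be copies of a fixed variable $\xi$ with mean zero and variance one. Put*
$$S_n=\frac12\sum_{i,j}\log\Big(1+\frac{a_{ij}^2}n\Big),\qquad M_n=\mathbf E\,\xi^2\min(\xi^2,n),$$
*and let $Z$ be an independent standard Gaussian. There are constants $e_n=o(M_n+\sqrt{\log n})$ such that*
$$d_K\Big(\log|\det A_n|,\ \ \tfrac12\log(n-1)!+\sqrt{\tfrac12\log n}\;Z+S_n-\tfrac n2+e_n\Big)\to0 .$$

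Since $S_n$ is a sum of i.i.d. terms, the limit laws of $\log|\det A_n|$ can now be read off from classical theory.

**Corollary 1.5.** *In the setting of Theorem 1.4, let $M(x)=\mathbf E[\xi^4;|\xi|\le x]$.*

1. *The law (1.1) holds if and only if $M(x)=o(\sqrt{\log x})$.*
2. *It holds with some centering in place of $\frac12\log(n-1)!$ if and only if $M(x)=o(\log x)$.*
3. *If $\mathbf P(|\xi|>x)$ is regularly varying with index $-\alpha$, $2\le\alpha<4$, then $\log|\det A_n|$ is asymptotically normal at the scale $n\,\mathbf P(|\xi|>\sqrt n)^{1/2}$.*
4. *There is a $\xi$ with all moments of order less than four finite for which $\log|\det A_n|$, suitably normalized, has a Poisson limit along a subsequence.*

Unlike Theorem 1.1 and the results of [10], Theorem 1.4 is restricted to identically distributed atoms. We obtain no rate in it, and no formula for $e_n$.

To see where $m$ comes from, let $s$ be imaginary. Each row turns out to multiply $\mathbf E|\det A_n|^s$ by about $1+\kappa s(s-2)/(8n)$, relative to a Gaussian row. The total factor $e^{\kappa s(s-2)/8}$ is also the effect on $\mathbf E\mathcal D_n^s$ of replacing $n$ by $ne^{\kappa/2}$. Fine asymptotics for Gaussian determinants appear in [3], and a fourth cumulant correction for the least singular value appears in [4].

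We use the base-times-height formula and the Gaussian replacement of the last rows from [6, 11]. The covering argument in Section 6 is modelled on that of Rudelson and Vershynin [14], and the function $h$ below is a variant of a norm used by Tao and Vu [15]. The $1/n$ accuracy of the normal approximation for typical weights was found by Klartag and Sodin [8]. Bounding the diagonal of a random projection by deleting a column goes back to [11, 2]; see [9] for heavy tails. The main new tool is Lemma 2.2.

**Notation.** We assume that $n$ is large. Constants $C,c$ may depend on $p,C_0$ (in Theorem 1.4, on $\xi$) and on fixed parameters such as degrees. An event is *overwhelming* if it fails with probability $O(n^{-A})$ for every $A$. We write $\Phi,\varphi$ for the normal distribution function and density, $g$ for a standard Gaussian vector, and $\chi_1,\chi_2,\dots$ for independent chi variables, independent of $A_n$. A *form* is a homogeneous polynomial. Finally, $Q(X,\lambda)=\sup_x\mathbf P(x\le X\le x+\lambda)$, and $\tilde X$ is the difference of two independent copies of $X$.

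## 2. Our approach and main lemmas

We expose the rows in the order $\mathbf a_n,\dots,\mathbf a_1$, and let $\mathcal F_k=\sigma(\mathbf a_{k+1},\dots,\mathbf a_n)$. Start with $H_n=\mathbf R^n$. Given the $k$-dimensional space $H_k$, let $P_k=(p_{jl})$ be the orthogonal projection onto it, and put
$$\Delta_k=|P_k\mathbf a_k|,\qquad \mathbf b=P_k\mathbf a_k/\Delta_k,\qquad H_{k-1}=H_k\cap\mathbf b^\perp .$$
If $\Delta_k=0$, let $\mathbf b$ be any $\mathcal F_k$-measurable unit vector of $H_k$. In all cases $H_k$ is orthogonal to $\mathbf a_{k+1},\dots,\mathbf a_n$, and $|\det A_n|=\prod_k\Delta_k$.

Let $\omega$ be uniform on the unit sphere of $H_k$, given $\mathcal F_k$, and let $\langle F\rangle_k$ be the average of $F$ over this sphere. Put
$$\gamma_k(t)=\mathbf E(\chi_k/\sqrt k)^{it},\qquad \Pi_k=\gamma_1\cdots\gamma_k ,$$
so that $\Pi_m$ is the characteristic function of $\log\mathcal D_m$.

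We use three inequalities of Esseen [13, Chapters III and V]. Let $F$ be a distribution function, and let $G$ have bounded variation, the same limits at $\pm\infty$, and $|G'|\le A$. Let the $X_i$ be independent. Then
$$\sup|F-G|\le C\int_{-T}^T\Big|\frac{\widehat{dF}(t)-\widehat{dG}(t)}t\Big|dt+\frac{CA}T\qquad(0<T\le\infty),\tag{2.1}$$
$$Q(X,\lambda)\le C\lambda\int_0^{1/\lambda}|\mathbf Ee^{itX}|\,dt,\tag{2.2}$$
$$Q\Big(\sum X_i,\lambda\Big)\le C\lambda\Big(\sum\mathbf E\min(\tilde X_i^2,\lambda^2)\Big)^{-1/2}.\tag{2.3}$$

For a vector $\mathbf a$ of distinct atoms, set $\phi(w)=\mathbf Ee^{iw\cdot\mathbf a}=\prod_j\phi^{(j)}(w_j)$ and
$$h(w)^2=\sum_j\big(1-|\phi^{(j)}(w_j)|^2\big)=2\sum_j\mathbf E\sin^2(w_j\tilde a_j/2).$$
For the row $\mathbf a_k$ we write $\phi_k$ and $h_k$. Clearly
$$|\phi|\le e^{-h^2/2},\qquad h(w\pm w')\le h(w)+h(w'),\qquad h(w)\le|w|.$$
In the settings of both main theorems, $1-|\phi^{(j)}(u)|^2\sim u^2$ as $u\to0$, uniformly over the atoms. So for a small constant $c_0\in(0,1)$,
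$$h(w)^2\ge|w|^2/2\quad\text{and}\quad|\phi(w)|\le e^{-|w|^2/4}\qquad\text{if }\|w\|_\infty\le c_0.\tag{2.4}$$

**Lemma 2.1 (Lower tail).** *In either setting, for fixed $\delta\in(0,1)$ and any nonzero positive semidefinite $T$,*
$$\mathbf P\big(\mathbf a^TT\mathbf a\le(1-\delta)\operatorname{tr}T\big)\le C\exp(-c\operatorname{tr}T/\|T\|_{op}).$$

*Proof.* We may assume that $\|T\|_{op}=1$ and that $N=\operatorname{tr}T$ is large. Let $w=\theta T^{1/2}g$. Its coordinates have variance at most $\theta^2$, so $\mathbf Eh(w)^2\ge(1-\delta/4)\theta^2N$ for small $\theta$. Since $h(w)$ is $\theta$-Lipschitz in $g$, Gaussian concentration gives
$$\mathbf P\big(h(w)^2<(1-\delta/2)\theta^2N\big)\le e^{-c'N},$$
where $c'$ depends only on $\delta$. Fix a small $\theta$ with $\theta^2\le c'$. Then
$$\mathbf Ee^{-\theta^2\mathbf a^TT\mathbf a/2}=\mathbf E\phi(w)\le2e^{-(1-\delta/2)\theta^2N/2},$$
and Markov's inequality finishes the proof. ∎

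Theorem 1.1 rests on three further lemmas. The first says that polynomials can hardly distinguish the sphere of $H_k$ from the full sphere, even when $k=1$.

**Lemma 2.2 (Polynomials on the kernel).** *Under the assumptions of Theorem 1.1, let $F$ be a deterministic form of degree $d$ on $\mathbf R^n$. For $1\le k\le n$,*
$$\mathbf E\langle F^2\rangle_k\le C\langle F^2\rangle_n .$$
*If $d$ is even, then also*
$$\mathbf E|\langle F\rangle_k-\langle F\rangle_n|\le Ck^{1-p/4}\langle F^2\rangle_n^{1/2}.$$

The second converts an expansion of $\phi$ into an expansion of the Mellin transform of a distance. It is used in both settings.

**Lemma 2.3 (One row).** *Let $k>40$, and assume*
$$\mathbf P\big(\max_jp_{jj}>kn^{-3/4}\big)=O(n^{-10}).\tag{2.5}$$
*Let $\mathbf a$ be independent of $\mathcal F_k$, with $\mathbf E|\mathbf a|^2\le2n$ and characteristic function $\phi$. Let $F$ be a form of degree $2d\in\{4,6\}$ with $|F(w)|\le n|w|^{2d}$, and let $\rho\ge0$. Suppose that, for $\|w\|_\infty\le c_0$,*
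$$|\phi(w)|\le e^{-|w|^2/4},\qquad\big|\operatorname{Re}\phi(w)-e^{-|w|^2/2}(1+F(w))\big|\le e^{-|w|^2/5}\rho(w).$$
*Put $X_k=\max(|P_k\mathbf a|,n^{-1/2})/\sqrt k$. Then $\mathbf P(|P_k\mathbf a|<n^{-1/2})=O(n^{-10})$, and for $s=it$ with $t$ real,*
$$\mathbf E\Big|\mathbf E[X_k^s|\mathcal F_k]-\gamma_k(t)\Big(1+\langle F\rangle_k\prod_{j=0}^{d-1}(2j-s)\Big)\Big|\le C|t|e^{|t|}(\mathcal E_k+n^{-8}),$$
*where $\mathcal E_k=\mathbf E\int_0^\infty e^{-r^2/5}\rho(r\omega)\,dr/r$.*

In the setting of Theorem 1.1, write
$$\mu_{kj}=\mathbf Ea_{kj}^3,\qquad\kappa_{kj}=\mathbf Ea_{kj}^4-3,\qquad f_k(w)=\sum_j\kappa_{kj}w_j^4,\qquad\bar\kappa_k=\frac{\sum_j\kappa_{kj}}{n(n+2)}.$$
Thus $\langle f_k\rangle_n=3\bar\kappa_k=O(1/n)$.

**Lemma 2.4 (Last few rows).** *Under the assumptions of Theorem 1.1, for $k\le40$,*
$$\mathbf E\sup_{x\ge0}\Big|\mathbf P\big(|\omega\cdot\mathbf a_k|\le x\,\big|\,\mathcal F_k,\omega\big)-(2\Phi(x)-1)-\frac{\bar\kappa_k}4\varphi'''(x)\Big|\le C\big(n^{1-p/2}+n^{-5/4}\big).$$

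These lemmas are proved in Sections 3–6, and Theorems 1.1 and 1.2 are deduced in Section 7. Theorem 1.4 occupies Sections 8–10. The corollaries are proved in the Appendix.

## 3. Proof of Lemma 2.2: Opening

Fix $k\ge2$ and condition on $\mathcal F_k$. Drop the index $k$ from $P$, $H$, $\mathbf a$ and $\langle\cdot\rangle$. Put $y=|P\mathbf a|^2$ and $X=y/k-1$.

We use the quadratic form inequality [1, Lemma B.26]: for symmetric $S$ and $2\le q\le p/2$,
$$\mathbf E|\mathbf a^TS\mathbf a-\operatorname{tr}S|^q\le C\|S\|^q,$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm. Together with Lemma 2.1, it gives
$$\mathbf EX^2\le C/k,\qquad\mathbf E|X|^{p/2}\le Ck^{-p/4},\qquad\mathbf P(y<k/2)\le Ck^{-3}.\tag{3.1}$$

For a symmetric tensor $T$ of order $2l$ on $H$, write $T(x)$ for the associated form.

**Lemma 3.1.** *We have*
$$\mathbf E(T(\mathbf b)-\langle T\rangle)^2\le Ck^{-2}\|T\|^2,\qquad|\mathbf ET(\mathbf b)-\langle T\rangle|\le Ck^{-p/4}\|T\|.$$

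*Proof.* Normalize $\|T\|=1$.

*The first bound.* For $l=1$, put $S=T-(\operatorname{tr}T/k)P$. Then $T(\mathbf b)-\langle T\rangle=\mathbf b^TS\mathbf b$. This is at most $1$ in absolute value, and at most $2|\mathbf a^TS\mathbf a|/k$ when $y\ge k/2$. As $\operatorname{tr}S=0$, the bound follows from (3.1).

For $l\ge2$, apply the case $l=1$ to each slice of $T$ in its first two indices, and sum. Let $T'$ be $1/k$ times the trace of $T$ over these indices, so that $\|T'\|\le1$. We obtain
$$\mathbf E(T(\mathbf b)-T'(\mathbf b))^2\le\mathbf E\|T(\mathbf b,\mathbf b,\cdot)-T'\|^2\le Ck^{-2}.$$
By iteration, $T(\mathbf b)$ is within $C/k$ in $L^2$ of a constant depending only on $T$. The same holds for Gaussian $\mathbf a$, when $\mathbf b$ is uniform. Hence the constant is $\langle T\rangle+O(1/k)$.

*The second bound for $l\ge3$.* Let $\mathbf b'$ be an independent copy of $\mathbf b$. When $y\ge k/2$ we have $|\mathbf b\cdot\mathbf b'|\le\sqrt{2/k}\,|\mathbf a\cdot\mathbf b'|$. By Rosenthal's inequality and (3.1),
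$$|\mathbf ET(\mathbf b)|^2\le\|\mathbf E\mathbf b^{\otimes2l}\|^2=\mathbf E(\mathbf b\cdot\mathbf b')^{2l}\le\mathbf E|\mathbf b\cdot\mathbf b'|^p\le Ck^{-p/2}.$$
The Gaussian case gives the same bound for $\langle T\rangle^2$.

*The second bound for $l\le2$.* Let $T_0(x)=T(x)-\langle T\rangle|x|^{2l}$. Then $\mathbf ET_0(Pg)=0$. Also $\|T_0\|\le C$, because $|\langle T\rangle|\le Ck^{-l/2}$ and the tensor of $|x|^{2l}$ has norm at most $k^{l/2}$.

If $l=1$, then $\mathbf ET_0(P\mathbf a)=0$. If $l=2$, then
$$\mathbf E(P\mathbf a)^{\otimes4}-\mathbf E(Pg)^{\otimes4}=\sum_j\kappa_{kj}(P\mathbf e_j)^{\otimes4}.$$
The squared norm of this tensor is at most $C\sum_{i,j}p_{ij}^4\le Ck$, so $|\mathbf ET_0(P\mathbf a)|\le C\sqrt k$.

In both cases $T_0(P\mathbf a)=k^l(1+X)^lT_0(\mathbf b)$, and $|(1+X)^l-1|\le3|X|+|X|^{p/2}$. Therefore
$$|\mathbf ET_0(\mathbf b)|\le Ck^{-3/2}+3\mathbf E|T_0(\mathbf b)X|+C\mathbf E|X|^{p/2}\le Ck^{-p/4},$$
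by Cauchy–Schwarz, the first bound and (3.1). ∎

## 4. Proof of Lemma 2.2: End game

Keep the conditioning of Section 3. Let $G$ be a form of degree $2d$, and let $g$ now be standard Gaussian on $H_k$. Expanding $G$ in Hermite polynomials gives
$$\mathbf E_gG\big(g-(g\cdot\mathbf b)\mathbf b\big)=\sum_{l=0}^d\frac{(-1)^l}{2^ll!}\,\mathbf E_g\partial_{\mathbf b}^{2l}G(g),\qquad\|\mathbf E\nabla^{2l}G(g)\|^2\le(2l)!\,\mathbf EG(g)^2 .$$
The left side of the identity is $\mathbf E\chi_{k-1}^{2d}\,\langle G\rangle_{k-1}$. Also $\mathbf EG(g)^2=\mathbf E\chi_k^{4d}\,\langle G^2\rangle_k$ and $(\mathbf E\chi_k^{4d})^{1/2}\le C\mathbf E\chi_{k-1}^{2d}$. Hence
$$\langle G\rangle_{k-1}=\sum_{l\le d}T_l(\mathbf b),\qquad\|T_l\|\le C\langle G^2\rangle_k^{1/2},$$
where $T_l$ is an $\mathcal F_k$-measurable tensor of order $2l$. Averaging over a uniform $\mathbf b$ shows that $\sum_l\langle T_l\rangle_k=\langle G\rangle_k$. By Lemma 3.1, the increment $\delta_k=\langle G\rangle_{k-1}-\langle G\rangle_k$ satisfies
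$$|\mathbf E[\delta_k|\mathcal F_k]|\le Ck^{-p/4}\langle G^2\rangle_k^{1/2},\qquad\mathbf E[\delta_k^2|\mathcal F_k]\le Ck^{-2}\langle G^2\rangle_k.\tag{4.1}$$

Take $G=F^2$. Gaussian hypercontractivity and homogeneity give $\langle F^4\rangle_k^{1/2}\le C\langle F^2\rangle_k$, with $C$ independent of $k$. Thus
$$\mathbf E\langle F^2\rangle_{k-1}\le(1+Ck^{-p/4})\,\mathbf E\langle F^2\rangle_k.$$
The product of these factors converges because $p>4$. This proves the first claim.

For the second, take $G=F$ and split $\sum_{j>k}\delta_j$ into a martingale and a drift. By (4.1) and the first claim, their $L^1$ norms are at most $Ck^{-1/2}\langle F^2\rangle_n^{1/2}$ and $Ck^{1-p/4}\langle F^2\rangle_n^{1/2}$. Since $p\le6$, Lemma 2.2 follows. ∎

We record its consequences. Since $\langle x_j^{2r}\rangle_k\ge c(p_{jj}/k)^r$, the choice $F=x_j^r$ gives $\mathbf Ep_{jj}^r\le C(k/n)^r$ for each fixed $r$. So (2.5) holds for all $k\ge1$. The same choice and the choice $F=\sum_j\mu_{kj}x_j^3$ give
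$$\mathbf E\sum_j|\omega_j|^q\le Cn^{1-q/2}\quad(q\ge2\text{ fixed}),\qquad\mathbf E\Big(\sum_j\mu_{kj}\omega_j^3\Big)^2\le Cn^{-2}.\tag{4.2}$$
For $F=f_k-3\bar\kappa_k|x|^4$, the Poincaré inequality on the sphere gives $\langle F^2\rangle_n\le Cn^{-1}\sum_j\langle x_j^6\rangle_n\le Cn^{-3}$. Hence
$$\mathbf E|f_k(\omega)-3\bar\kappa_k|\le Cn^{-3/2},\qquad\mathbf E|\langle f_k\rangle_k-3\bar\kappa_k|\le Cn^{-3/2}k^{1-p/4}.\tag{4.3}$$

## 5. Proof of Lemma 2.3

On the exceptional event in (2.5) we use $|x^s-1|\le|t||\log x|$, together with $\mathbf E[|\log X_k|\,|\mathcal F_k]\le C\log n$ and $|\langle F\rangle_k|\le n$. This event contributes $O(|t|e^{|t|}n^{-9})$. So fix $H_k$ with $\max_jp_{jj}\le kn^{-3/4}$.

Put $Y=|P_k\mathbf a|^2$, $\hat Y=\max(Y,1/n)$, $w=\theta P_kg$, and
$$L(\theta)=\mathbf Ee^{-\theta^2Y/2}=\mathbf E_g\operatorname{Re}\phi(w),\qquad\hat L(\theta)=\mathbf Ee^{-\theta^2\hat Y/2},\qquad L^*(\theta)=\mathbf E_ge^{-|w|^2/2}(1+F(w)).$$
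Let $\theta_0=n^{1/4}k^{-1/2}$.

For $\theta\le\theta_0$, the coordinates of $w$ have variance at most $(\theta/\theta_0)^2n^{-1/4}$. Thus $\mathbf P(\|w\|_\infty>c_0)\le Cn^{-20}(\theta/\theta_0)^2$, and
$$|L(\theta)-L^*(\theta)|\le\mathbf E_ge^{-|w|^2/5}\rho(w)+Cn^{-19}(\theta/\theta_0)^2 .$$

Since $k>40$, we have $\mathbf Ee^{-|w|^2/4}=(1+\theta^2/2)^{-k/2}\le C(k\theta^2)^{-20}$ for all $\theta$. This gives $L(\theta_0)\le Cn^{-10}$. As $\theta_0^2\le n$, it follows that $\mathbf P(Y<1/n)\le Cn^{-10}$, which is the first claim. It also follows that $|L-\hat L|\le Cn^{-10}(\theta/\theta_0)^2$ for $\theta\le\theta_0$.

For $\theta\ge\theta_0$ we have
$$\hat L(\theta)\le Cn^{-10}e^{-\theta^2/(2n)},\qquad|L^*(\theta)|\le Cn(k\theta^2)^{-20}.$$
Write $w=\theta\chi_k\omega$ and substitute $r=\theta\chi_k$. The estimates above yield
$$\int_0^\infty|\hat L-L^*|\,\frac{d\theta}\theta\le\mathbf E_\omega\int_0^\infty e^{-r^2/5}\rho(r\omega)\,\frac{dr}r+Cn^{-9}.\tag{5.1}$$

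For $x,y>0$ and $s=it\ne0$,
$$x^{s/2}-y^{s/2}=\frac1{\Gamma(-s/2)}\int_0^\infty(e^{-\lambda x}-e^{-\lambda y})\lambda^{-s/2-1}d\lambda,\qquad\frac1{|\Gamma(-s/2)|}\le C|t|e^{|t|}.$$
Apply this with $x=\hat Y$, $y=\chi_k^2$ and $\lambda=\theta^2/2$, and take expectations. We have
$$L^*=\mathbf Ee^{-\lambda\chi_k^2}+\langle F\rangle_k\,\mathbf E(2\lambda\chi_k^2)^de^{-\lambda\chi_k^2},$$
and the second term contributes
$$\langle F\rangle_k\,\frac{2^d\,\Gamma(d-s/2)}{\Gamma(-s/2)}\,\mathbf E\chi_k^s=\langle F\rangle_k\,\mathbf E\chi_k^s\prod_{j<d}(2j-s).$$
The remainder is controlled by (5.1). Dividing by $k^{s/2}$ and averaging over $H_k$ completes the proof. ∎

## 6. Proof of Lemma 2.4

We first expand $\phi_k$, for any $k$. Let $\|w\|_\infty\le c_0$ and write $\phi_k(w)=\exp(-|w|^2/2+R+iI)$. Taylor's formula gives
$$R=\frac{f_k(w)}{24}+O\Big(\sum_j|w_j|^p\Big),\qquad I=-\frac16\sum_j\mu_{kj}w_j^3+O\Big(\sum_jw_j^4\Big).$$
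After decreasing $c_0$, we have $|R|\le|w|^2/4$. Also $|e^R\cos I-1-R|\le e^{|R|}(R^2+I^2)$ and $(\sum w_j^4)^2\le|w|^2\sum|w_j|^p$. Hence
$$\Big|\operatorname{Re}\phi_k(w)-e^{-|w|^2/2}\Big(1+\frac{f_k(w)}{24}\Big)\Big|\le Ce^{-|w|^2/5}\Big(\sum_j|w_j|^p+\Big(\sum_j\mu_{kj}w_j^3\Big)^2\Big).\tag{6.1}$$

Since the atoms may be discrete, we must also exclude arithmetic structure in $H_k$.

**Lemma 6.1.** *Fix $\alpha>0$, $k\ge1$ and $A\ge1$. With probability $1-O(n^{-10})$,*
$$h_i(w)\ge\min(|w|/2,A\log n)\quad\text{for all }i\le k\text{ and all }w\in H_k\text{ with }|w|\le n^\alpha .$$

*Proof.* For $\alpha=1/4$ this follows from (2.4) and (2.5), because $\|w\|_\infty\le|w|\max_jp_{jj}^{1/2}$ on $H_k$. It now suffices to pass from $\alpha$ (for all $k,A$) to $3\alpha/2$.

Put $T=n^\alpha$, and let $K\ge10k$ be a large constant divisible by $10$. Condition on $\mathcal F_K$, and assume that the conclusion holds for $(\alpha,K,2A)$. Fix $i\le k$. We must show that $H_k$ is unlikely to meet the set
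$$\mathcal B=\{w\in H_K:\ T<|w|\le T^{3/2},\ h_i(w)<A\log n\}.$$

If $w,w'\in\mathcal B$, then $h_i(w-w')<2A\log n$. So either $|w-w'|>T$ or $|w-w'|<4A\log n$. A maximal $T$-separated subset of $\mathcal B$ has $O(T^{K/2})$ points, and it is therefore a $(4A\log n)$-net of $\mathcal B$.

Call a row $l\le K$ *short* if $|P_K\mathbf a_l|\le T^{1/10}$. By Markov's inequality and independence, more than $K/10$ rows fail to be short with probability at most $2^K(KT^{-1/5})^{K/10}$. Outside this event, at least $0.8K$ of the rows with $k<l\le K$ are short.

Suppose that $w\in\mathcal B\cap H_k$. Let $w_0$ be a net point near $w$, and let $u=w_0/|w_0|$. Each short row with $k<l\le K$ is orthogonal to $w$, so
$$|u\cdot\mathbf a_l|\le4AT^{-9/10}\log n\le T^{-4/5}.$$
By our assumption, $|\phi_l(ru)|\le e^{-r^2/8}+e^{-\log^2n}$ for $0\le r\le T$. Hence (2.2) bounds the probability of the last display, for given $w_0$ and $l$, by $CT^{-4/5}$.

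A union bound over the net and over sets of $0.8K$ rows gives $O(T^{K/2-0.64K})$. For large $K$, both error probabilities are $O(n^{-10})$. ∎

To prove Lemma 2.4, attach a random sign to $\omega\cdot\mathbf a_k$. Its conditional characteristic function becomes $\operatorname{Re}\phi_k(r\omega)$. Apply (2.1) with $T=n^{5/4}$ and $G=\Phi+\bar\kappa_k\varphi'''/8$, whose transform is $e^{-r^2/2}(1+\bar\kappa_kr^4/8)$. We may discard the exceptional events of (2.5) and Lemma 6.1.

For $|r|\le n^{1/4}$ we have $\|r\omega\|_\infty\le c_0$. By (6.1), (4.2) and (4.3), this range contributes $O(n^{1-p/2}+n^{-3/2})$ in expectation. For $n^{1/4}<|r|\le n^{5/4}$, Lemma 6.1 gives $|\phi_k(r\omega)|\le e^{-\log^2n/2}$, so this range is negligible. ∎

## 7. Deduction of Theorems 1.1 and 1.2

We begin with the Gaussian factors. The product formula for the gamma function gives
$$|\gamma_j(t)|^{-2}=\prod_{l\ge0}\Big(1+\frac{t^2}{(j+2l)^2}\Big).$$
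Hence $|\gamma_j(t)|$ decreases in $|t|$, and $|\gamma_j(t)|\le e^{-t^2/(8j)}$ for $|t|\le j$. Stirling's formula gives $|\Pi_{40}(t)|\le Ce^{-10|t|}$. Therefore
$$|\Pi_k(t)|\le Ce^{-10|t|}k^{-c\min(t^2,1)}\qquad(k\ge40).\tag{7.1}$$
In particular, the density of $\log\mathcal D_m$ is $O(\log^{-1/2}m)$. With $s=it$, Taylor expansion of $\log\Gamma$ gives
$$\log\gamma_j(t)=\frac{s(s-2)}{4j}+O\Big(\frac{|t|(1+t^2)}{j^2}\Big).\tag{7.2}$$

Let $U_k=\prod_{j\le k}\chi_j\prod_{j>k}\Delta_j$, so that $U_0=|\det A_n|$. Take $X_k$ from Lemma 2.3 with $\mathbf a=\mathbf a_k$, and put
$$\Psi(t)=\Pi_{40}(t)\,\mathbf E\prod_{k>40}X_k^{it}.$$
This is the characteristic function of a variable that equals $\log(U_{40}/\sqrt{n!})$ with probability $1-O(n^{-9})$.

**Lemma 7.1.** *Suppose that, for $k>40$ and $|t|\le\log n$, the deterministic functions $\beta_k$ satisfy $|\beta_k(t)|\le e^{Ct^2/n}$ and*
$$\mathbf E\big|\mathbf E[X_k^{it}|\mathcal F_k]-\gamma_k(t)\beta_k(t)\big|\le|t|e^{|t|}\varepsilon_k.$$
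*Then*
$$\int_{|t|\le\log n}\Big|\Psi-\Pi_n\prod_{k>40}\beta_k\Big|\frac{dt}{|t|}\le C\sum_{k>40}\frac{\varepsilon_k}{\sqrt{\log k}}.$$

*Proof.* Replace $X_k^{it}$ by $\gamma_k\beta_k$ for $k=41,42,\dots,n$ in turn. The $k$th replacement costs at most $|t|e^{|t|}\varepsilon_k$ times the weight $|\Pi_{k-1}|\prod_{40<j<k}|\beta_j|$.

This weight obeys the bound in (7.1), with a smaller $c$. Indeed, for $k\le\sqrt n$ the product of the $|\beta_j|$ is bounded. For $k>\sqrt n$ it is at most $e^{Ct^2}$, while $\prod_{n^{1/4}\le j<k}|\gamma_j|\le e^{-ct^2\log n}$. Integrating in $t$ proves the lemma. ∎

**Proof of Theorem 1.1.** By (6.1), Lemma 2.3 applies with $F=f_k/24$. By (4.2) and (4.3), the hypothesis of Lemma 7.1 holds with
$$\beta_k=1+\frac{\bar\kappa_k}8\,s(s-2),\qquad\varepsilon_k=C\big(n^{1-p/2}+n^{-3/2}k^{1-p/4}\big).$$
Since $p\le6$, we have $\sum_k\varepsilon_k/\sqrt{\log k}\le Cn^{2-p/2}/\sqrt{\log n}$.

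By (7.2) and the choice of $m$, for $|t|\le\log n$ both $\prod_{k>40}\beta_k$ and $\Pi_m/\Pi_n$ have the form
$$\exp\Big(\frac\kappa8\,s(s-2)+O\Big(\frac{|t|(1+|t|)^3}n\Big)\Big).$$
By (7.1), replacing $\Pi_n\prod\beta_k$ by $\Pi_m$ in Lemma 7.1 costs $O(1/(n\sqrt{\log n}))$. For $|t|>\log n$, both $\Psi$ and $\Pi_m$ are $O(e^{-10|t|})$. So (2.1) gives
$$d_K\big(U_{40}/\sqrt{n!},\,\mathcal D_m\big)\le Cn^{2-p/2}/\sqrt{\log n}.\tag{7.3}$$

It remains to compare $U_{k-1}$ with $U_k$ for $k\le40$. Given $\mathcal F_k$, we have
$$\Delta_k\chi_1\overset d=|P_kg\cdot\mathbf a_k|\overset d=\chi_k|\omega\cdot\mathbf a_k|.$$
Put $W=\prod_{2\le j\le k}\chi_j\prod_{j>k}\Delta_j$. Then $U_k=W\chi_1$ and $U_{k-1}\overset d=W|\omega\cdot\mathbf a_k|$; for $k=1$ this is immediate. Lemma 2.4 gives
$$d_K(U_{k-1},U_k)\le C|\bar\kappa_k|\sup_{x>0}\mathbf E|\varphi'''(x/W)|+C\big(n^{1-p/2}+n^{-5/4}\big),\tag{7.4}$$
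where $\varphi'''(\infty)=0$.

In particular these distances are $O(1/n)$. Together with (7.3), this shows that $Q(\log U_k,2)\le C/\sqrt{\log n}$ for all $k\le40$. Since $U_k=W\chi_1$ with independent factors, also $Q(\log W,1)\le C/\sqrt{\log n}$.

Finally, $|\varphi'''(u)|\le C\min(u,1/u)$ for $u>0$. The first term in (7.4) is thus $O(1/(n\sqrt{\log n}))$. Summing over $k\le40$ proves the theorem. ∎

**Proof of Theorem 1.2.** Let $\tau=2$ if $p=6$. If $p<6$, let $\tau=\delta\sqrt n$ for a small constant $\delta$. Let $\xi$ be symmetric and supported on $\{0,\pm u,\pm\tau\}$, with
$$\mathbf P(|\xi|=\tau)=\tau^{-p},\qquad u^2=\frac{3-\tau^{4-p}}{1-\tau^{2-p}}\in[2,4],\qquad\mathbf P(|\xi|=u)=\frac{1-\tau^{2-p}}{u^2}.$$
Then $\xi$ has the stated moments, and $m=n$. Write $m_q=\mathbf E\xi^q$ and $\lambda=(m_6-15)/n$. We have $|\lambda|\asymp\tau^{6-p}/n$ and $m_8\le C\tau^{8-p}$. The constants below do not depend on $\delta$.

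For $\|w\|_\infty\le c_0$, the real number $R=\log\phi(w)+|w|^2/2$ satisfies
$$R=F(w)+O\Big(m_8\sum_jw_j^8\Big),\qquad F(w)=-\frac{n\lambda}{720}\sum_jw_j^6 .$$
Moreover $R^2\le Cm_6^2(\sum w_j^6)^2\le Cm_8|w|^4\sum w_j^8$. So Lemma 2.3 applies with this $F$ and $\rho=Cm_8\sum w_j^8$. By Lemma 2.2 and (4.2), Lemma 7.1 applies with
$$\beta_k=1+\frac{\lambda}{48n}\,s(s-2)(s-4),\qquad\varepsilon_k=C\frac{|\lambda|}n\Big(\frac{\tau^2}n+k^{1-p/4}\Big).$$

The last forty rows cost $o(|\lambda|/\sqrt{\log n})$, by (7.4) with $\bar\kappa_k=0$. Expand $\prod\beta_k$ to first order in $\lambda$, invert the Fourier transform, and use (7.1). Uniformly in $x$, the distribution functions of $\log(|\det A_n|/\sqrt{n!})$ and $\log\mathcal D_n$ differ by
$$-\frac\lambda6\,q_n(x)+O\Big(\frac{|\lambda|}{\sqrt{\log n}}\Big(\frac{\tau^2}n+o(1)\Big)\Big),$$
where $q_n$ is the density of $\log\mathcal D_n$. The variance of $\log\mathcal D_n$ is $O(\log n)$, so $\max q_n\ge c/\sqrt{\log n}$. Taking $\delta$ small finishes the proof. ∎

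## 8. Proof of Theorem 1.4: Opening

From now on the atoms are copies of $\xi$. Let $B_k$ be the matrix with rows $\mathbf a_{k+1},\dots,\mathbf a_n$, and put $x_j=np_{jj}/k$. Thus $\sum_jx_j=n$.

**Lemma 8.1 (The diagonal).** *For $\log^2n\le k\le n$, there is an overwhelming event $\mathcal G_k\in\mathcal F_k$ on which $B_k$ has full rank, $\|(B_kB_k^T)^{-1}\|_{op}\le n$, and $\max_jx_j\le C$. Moreover, uniformly in $k$,*
$$\frac1n\sum_j\mathbf E[\log^2x_j;\mathcal G_k]\to0 .$$

*Proof.* Assume $k<n$, and fix $j$. Let $\mathbf z$ be the $j$th column of $B_k$, and let $B$ be the remaining matrix, with rows $\mathbf r_i$. If $B$ has full rank, put $S=(BB^T)^{-1}$. Then
$$1/p_{jj}=1+\mathbf z^TS\mathbf z .$$

By the negative second moment identity [16], $\operatorname{tr}S$ is the sum of the inverse squared distances from each row of $B$ to the span of the others. Each such span has codimension at least $k$. By Lemma 2.1, for every fixed $\delta$ the event
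$$\mathcal A_j(\delta)=\Big\{B\text{ has full rank and }1+\operatorname{tr}S\le\frac n{(1-\delta)k}\Big\}$$
is overwhelming.

Next we bound $x_j$ from above. We may assume $k\le n/2$. Put $\eta=k^2/n$ and $S_\eta=(BB^T+\eta)^{-1}$. For a set $I$ of rows, let
$$N_I=\eta\Big(\sum_{l\notin I}\mathbf r_l\mathbf r_l^T+\eta\Big)^{-1}.$$
For $i\in I$, the Schur complement formula gives
$$1/(S_\eta)_{ii}=\eta+\mathbf r_i^TN_{\{i\}}\mathbf r_i\le k+\mathbf r_i^TN_I\mathbf r_i .$$
On $\mathcal A_j(1/2)$, if $|I|=k$, then
$$\operatorname{tr}N_I\le k+\operatorname{tr}N_\emptyset\le2k+\eta\operatorname{tr}S\le4k.$$

Given the rows outside $I$, the variables $\mathbf r_i^TN_I\mathbf r_i$, $i\in I$, are independent with mean $\operatorname{tr}N_I$. So with overwhelming probability at least half of them are at most $4\operatorname{tr}N_I$. Using at least $n/(4k)$ disjoint sets $I$, we get $\operatorname{tr}S_\eta\ge n/(136k)$.

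Since $\|S_\eta\|_{op}\le n/k^2$, Lemma 2.1 now gives $\mathbf z^TS\mathbf z\ge\mathbf z^TS_\eta\mathbf z\ge n/(272k)$ with overwhelming probability. Hence $x_j\le272$.

Let $\mathcal G_k$ be the intersection over $j$ of the events $\mathcal A_j(1/2)\cap\{x_j\le272\}$. It has the first three properties, because $B_kB_k^T\ge BB^T$. Integrating over $\mathbf z$ gives, for every $\delta$,
$$\mathbf E[1/x_j;\mathcal G_k]\le(1-\delta)^{-1}+2\mathbf P(\mathcal A_j(\delta)^c).$$
The last claim follows from $\sum_jx_j=n$ and $\log^2x\le x+1/x-2$. ∎

For $k<\log^2n$ we use $P_k\le P_{\lceil\log^2n\rceil}$. Thus, with overwhelming probability, for all $k$,
$$\max_jp_{jj}\le C\max(k,\log^2n)/n.\tag{8.1}$$
In particular, (2.5) holds.

## 9. Proof of Theorem 1.4: Mid game

Write $\ell(x)=\log(1+x^2/n)$ and $\psi(x)=x-\log(1+x)$. Put
$$\sigma^2=\log n+n^2\mathbf E\min(\ell(\xi),\ell(\xi)^2),\qquad K=\lfloor n\sigma^{-3/2}\rfloor,\qquad\mathcal H=n^2\mathbf E\psi(\xi^2/n).$$
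Then $\sigma^2\le\log n+M_n=o(n)$ and $K\ge n^{1/4}$. Also $\mathcal H\asymp M_n$ and $2\mathbf ES_n=n-\mathcal H$.

In this section we treat the rows $k>K$. Let $\operatorname{Log}x=\log\max(x,1/2)$ and $Y_k=\Delta_k^2/k$.

**Lemma 9.1.** *Uniformly in $k>K$,*
$$\mathbf E\Big[\operatorname{Var}\Big(\operatorname{Log}Y_k-\sum_j\ell(a_{kj})\,\Big|\,\mathcal F_k\Big);\mathcal G_k\Big]\le o\Big(\frac{\sigma^2}n\Big)+\frac Ck,\tag{9.1}$$
$$\mathbf E[\operatorname{Log}Y_k;\mathcal G_k]=-(1+o(1))\frac{\mathcal H}n+O\Big(\frac1k+\sqrt{\frac{M_n}{nk}}\Big).\tag{9.2}$$

*Proof.* Condition on $\mathcal F_k$, work on $\mathcal G_k$, and write $a_j=a_{kj}$. Split $Y_k=D+J$, where $D=\frac1n\sum_jx_ja_j^2$. The off-diagonal part satisfies $\mathbf EJ=0$ and $\mathbf EJ^2\le2/k$. Define
$$D_j=D-\frac{x_ja_j^2}n,\qquad D_j^*=\frac1n\sum_{l<j}x_l+\frac1n\sum_{l>j}x_la_l^2 .$$
Let $D'$ be any of $D,D_j,D_j^*$. Truncation at a large constant and Hoeffding's inequality give $\mathbf P(D'<3/4)\le e^{-cn}$. Such events contribute negligibly below, since $\operatorname{Log}$ is Lipschitz and grows logarithmically. Truncation at $\sqrt n$ gives
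$$\mathbf E|D'-1|\le C\sqrt{M_n/n}=o(1),\qquad\mathbf E\min(1,(D'-1)^2)\le CM_n/n.\tag{9.3}$$

*Proof of (9.1).* Replacing $Y_k$ by $D$ costs $O(1/k)$. Now apply the Efron–Stein inequality to $\operatorname{Log}D-\sum\ell(a_j)$, comparing with the value at $a_j=0$. When $D_j\ge1/2$, put $\rho_j=x_j/D_j\le C$. The difference of the two values is
$$\log(1+\rho_ja_j^2/n)-\log(1+a_j^2/n)=O\big(|\log\rho_j|\min(1,a_j^2/n)\big).$$
Here $\rho_j$ is independent of $a_j$, and $\mathbf E\min(1,\xi^4/n^2)\le C\sigma^2/n^2$. By Lemma 8.1 and (9.3),
$$\sum_j\mathbf E[\log^2\rho_j;\,D_j\ge1/2,\ \mathcal G_k]=o(n).$$
This proves (9.1).

*Proof of (9.2).* When $D\ge3/4$, we have $\operatorname{Log}(D+J)-\operatorname{Log}D=J/D+O(J^2)$. Write $J/D=J+J(1/D-1)$. By Cauchy–Schwarz and (9.3), replacing $Y_k$ by $D$ changes the mean by $O(1/k+\sqrt{M_n/(nk)})$.

Next replace $a_1^2,a_2^2,\dots$ by $1$ in turn. When $D_j^*\ge1/2$, put $\rho_j^*=x_j/D_j^*\le C$. Given $D_j^*$, the $j$th step contributes
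$$\mathbf E_\xi\log(1+\rho_j^*\xi^2/n)-\log(1+\rho_j^*/n)=-\mathbf E_\xi\psi(\rho_j^*\xi^2/n)+O(n^{-2}).$$
For $0\le\rho\le C$ we have $|\psi(\rho x)-\psi(x)|\le C'|\rho-1|\psi(x)$. By Lemma 8.1 and (9.3), the expectations of $|\rho_j^*-1|$ on these events sum to $o(n)$. Summing over $j$ proves (9.2). ∎

**Lemma 9.2 (Main contribution).** *Let $S'=\frac12\sum_{k>K}\sum_j\ell(a_{kj})$. There are constants $e_n'=o(M_n+\sqrt{\log n})$ such that*
$$\sum_{k>K}\log(\Delta_k/\sqrt k)=S'-\mathbf ES'-\mathcal H/2+e_n'+o_{\mathbf P}(\sigma).$$

*Proof.* Put $\eta=n^{-10}$ and $\Lambda=\log\det(B_KB_K^T+\eta)$. By the Schur complement formula,
$$\Lambda=\sum_{k>K}\log(\eta+\mathbf a_k^TN_k\mathbf a_k),\qquad N_k=\eta(B_k^TB_k+\eta)^{-1}.$$
Write the $k$th term as $\log k+\operatorname{Log}Y_k+r_k$.

On $\mathcal G_k$ we have $P_k\le N_k\le P_k+\eta n$. By Lemma 2.1, the event $\mathcal G_k\cap\{Y_k\ge1/2\}$ is overwhelming. On it,
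$$0\le r_k\le\log\big(1+\eta+\eta n|\mathbf a_k|^2\big).$$
All the terms have $L^4$ norms bounded by a power of $n$, so the complement is negligible. Since $\log^2(1+x)\le x$, we get $\mathbf Er_k^2\le Cn^{-8}$. In particular, $\sum_{k>K}\log\Delta_k^2=\Lambda+o_{\mathbf P}(1)$.

The variable $\Lambda-2S'$ is a symmetric function of the i.i.d. rows of $B_K$. In the Efron–Stein inequality over these rows, every row therefore contributes as much as row $K+1$. By (9.1),
$$\operatorname{Var}(\Lambda-2S')\le o(\sigma^2)+Cn/K=o(\sigma^2).$$
By (9.2),
$$\mathbf E\Lambda=\sum_{k>K}\log k-(1+o(1))\mathcal H+O\big(\log(n/K)+\sqrt{M_n}\big).$$
The last error term is $o(M_n+\sqrt{\log n})$, and the lemma follows. ∎

## 10. Proof of Theorem 1.4: End game

**The rows $40<k\le K$.** Let $v=\mathbf E[\xi^2;|\xi|\le\sqrt n]$, so that $0\le1-v\le M_n/n$. We apply Lemma 2.3 to $\mathbf a_k/\sqrt v$ with $F=0$. The definition of $\sigma$ and Cauchy–Schwarz give
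$$\mathbf E[\xi^4;|\xi|\le\sqrt n]\le C\sigma^2,\qquad\mathbf E[|\xi|^3;|\xi|\le\sqrt n]\le C\sigma,\qquad\mathbf E[|\xi|;|\xi|>\sqrt n]\le C\sigma/n .$$

Let $\phi_0$ be the characteristic function of $\xi/\sqrt v$. For $|u|\le c_0$ we have $|\phi_0(u)|\le e^{-u^2/4}$ and $\log\phi_0(u)=\phi_0(u)-1+O(u^4)$. Splitting at $|\xi|=\sqrt n$, we find
$$\big|\log|\phi_0(u)|+u^2/2\big|\le C\sigma^2u^4+C\theta(u),\qquad|\arg\phi_0(u)|\le C\sigma\big(|u|^3+|u|/n\big),$$
where $\theta(u)=\mathbf E[\min(1,u^2\xi^2);|\xi|>\sqrt n]$.

Write $\prod_j\phi_0(w_j)=\exp(-|w|^2/2+R+iI)$. Its real part differs from $e^{-|w|^2/2}$ by at most $e^{-|w|^2/4}(|R|+I^2)$. By Cauchy–Schwarz, $I^2\le C\sigma^2|w|^2(\sum w_j^4+1/n)$. So we may take
$$\rho(w)=C\sigma^2\Big(\sum_jw_j^4+\frac{|w|^2}n\Big)+C\sum_j\theta(w_j).$$

To estimate $\mathcal E_k$, note that $\int_0^\infty e^{-r^2/5}\min(1,r^2y)\,dr/r\le C\log(1+y)$. By Jensen's inequality,
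$$\mathbf E_\omega\log(1+\omega_j^2\xi^2)\le\log(1+x_j\xi^2/n)\le(1+x_j)\,\ell(\xi).$$
The terms $\theta(w_j)$ therefore contribute at most $Cn\,\mathbf E[\ell(\xi);|\xi|>\sqrt n]\le C\sigma^2/n$. Also $\mathbf E_\omega\sum\omega_j^4\le3\max_jp_{jj}/k$. By (8.1),
$$\sum_{40<k\le K}\mathcal E_k\le C\frac{\sigma^2}n\big(K+\log^3n\big)=o(\sigma).$$

Replace the rows one at a time, as in Lemma 7.1. Since $S'$ is $\mathcal F_K$-measurable,
$$\Big|\mathbf Ee^{itS'}\prod_{40<k\le K}X_k^{it}-\mathbf Ee^{itS'}\prod_{40<k\le K}\gamma_k(t)\Big|\le|t|e^{|t|}\,o(\sigma).\tag{10.1}$$
With probability $1-o(1)$, $X_k=\Delta_k/\sqrt{vk}$ for all these $k$. The resulting shift $\frac12(K-40)\log v$ is $o(M_n)$.

**The rows $k\le40$.** We have $\mathbf E\Delta_k^2=k$, and $\Delta_k\ge|u\cdot\mathbf a_k|$ for any $\mathcal F_k$-measurable unit vector $u\in H_k$. By (8.1) and Lindeberg's theorem, $u\cdot\mathbf a_k$ is asymptotically standard normal. Hence $\log\Delta_k=O_{\mathbf P}(1)$.

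**Assembling the pieces.** Write $U\simeq V$ if the Lévy distance between $U/\sigma$ and $V/\sigma$ tends to zero. Add an independent Gaussian of variance $\delta^2\sigma^2$ to the two variables compared in (10.1). By (2.1), their Kolmogorov distance is then $o(1)$ for each fixed $\delta$. Thus
$$S'+\sum_{40<k\le K}\log X_k\simeq S'+\sum_{40<k\le K}\log(\chi_k/\sqrt k).$$

The last sum is asymptotically normal, with mean $-\frac12\log K+O(1)$ and variance $\frac12\log K+O(1)$. Since $\log(n/K)=O(\log\sigma)$, we may replace it by $-\frac12\log n+\sqrt{\frac12\log n}\,Z$.

In $S_n-S'$, the terms with $\ell\le1$ have total variance at most $K\sigma^2/n\le\sigma^{1/2}$. The other terms have total mean at most $\sigma^{1/2}$. So $S'-\mathbf ES'=S_n-\mathbf ES_n+o_{\mathbf P}(\sigma)$. Combining these facts with Lemma 9.2 and $2\mathbf ES_n=n-\mathcal H$, we obtain
$$\log|\det A_n|\simeq\tfrac12\log(n-1)!-\tfrac n2+e_n+V,\qquad V=\sqrt{\tfrac12\log n}\,Z+S_n,$$
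with $e_n=o(M_n+\sqrt{\log n})$.

**From Lévy to Kolmogorov distance.** It suffices to show that $Q(V,\delta\sigma)\le C\sqrt\delta$ for each fixed $\delta\le1/4$ and large $n$. If $\sigma^2\le\delta^{-1}\log n$, the Gaussian term gives this at once.

Suppose instead that $\sigma^2>\delta^{-1}\log n$. On $|\xi|\le n$ we have $\ell(\xi)\le2\log n\le2\delta\sigma^2$, and so
$$\min(\ell^2,\delta^2\sigma^2)\ge\tfrac\delta2\min(\ell^2,\ell).$$
Since $\ell(x)/x^2$ decreases in $|x|$, we also have $n^2\mathbf E[\ell(\xi);|\xi|>n]=o(\log n)$. Therefore $n^2\mathbf E\min(\ell(\xi)^2,\delta^2\sigma^2)\ge c\delta\sigma^2$.

Let $\xi'$ be an independent copy of $\xi$. Then $\mathbf P(|\xi'|\le2)\ge3/4$, and
$$\ell(\xi)-\ell(\xi')\ge\ell(\xi)/2\qquad\text{if }|\xi|\ge3,\ |\xi'|\le2.\tag{10.2}$$
The region $|\xi|<3$ contributes only $O(1)$ to $n^2\mathbf E\ell(\xi)^2$. So the same lower bound holds after symmetrization, and (2.3) gives $Q(S_n,\delta\sigma)\le C\sqrt\delta$. This proves Theorem 1.4. ∎

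## Appendix: Deducing Corollaries 1.3 and 1.5

**Proof of Corollary 1.3.** By Theorem 1.1, it is enough to consider $\log\mathcal D_m$. Its cumulant of order $r\ge2$ is
$$(-1)^r(r-1)!\sum_{k\le m}\sum_{l\ge0}(k+2l)^{-r}.$$
Thus its variance is $v_m=\frac12\log m+O(1)$, and its third cumulant $c_m$ tends to a negative constant. The remainder after the cubic term of $\log\Pi_m(t)$ is $O(t^4)$ for $|t|\le1/2$, uniformly in $m$. By (7.1) and (2.1), the standardized variable has distribution function
$$\Phi(x)+\frac{c_m}{6v_m^{3/2}}(1-x^2)\varphi(x)+O(v_m^{-2}).$$
This gives the upper bound. Any normal distribution function within $O(v_m^{-3/2})$ of $\Phi$ has the form $\Phi(x)+(a+bx)\varphi(x)+O(v_m^{-3})$. Since $(1-x^2)\varphi$ is not in the span of $\varphi$ and $x\varphi$, the lower bound follows. ∎

**Proof of Corollary 1.5.** We have
$$M(\sqrt n)\le M_n\le M(\sqrt n)+\sum_{j\ge0}4^{-j}M(2^{j+1}\sqrt n).$$
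So, for $a>0$, $M(x)=o(\log^ax)$ if and only if $M_n=o(\log^an)$.

*Part 2.* Suppose that $M_n=o(\log n)$. Since $\operatorname{Var}S_n\le M_n$, Theorem 1.4 gives the central limit theorem with centering
$$\tfrac12\log(n-1)!-\mathcal H/2+e_n.\tag{A.1}$$
Conversely, suppose that it holds with some centering. Theorem 1.4 and the independence of $Z$ force $|\mathbf Ee^{iS_n/\sqrt{\log n}}|\to1$. By (10.2), this modulus is at most $\exp(-c(M(\sqrt n)-C)/\log n)$. Hence $M(x)=o(\log x)$.

*Part 1.* By Part 2 and (A.1), the law (1.1) holds exactly when $M_n=o(\log n)$ and $\mathcal H/2-e_n=o(\sqrt{\log n})$. Since $\mathcal H\asymp M_n$ and $e_n=o(M_n+\sqrt{\log n})$, this is equivalent to $M_n=o(\sqrt{\log n})$.

*Part 3.* Let $t_n=n^2\mathbf P(|\xi|>\sqrt n)=n^{2-\alpha/2+o(1)}$. By regular variation, for $r=2,3$,
$$n^2\mathbf E\ell(\xi)^r\sim t_n\int_0^\infty\log^r(1+x^2)\,\alpha x^{-\alpha-1}dx.$$
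Also $n^2(\mathbf E\ell(\xi))^2\le1$. So $\operatorname{Var}S_n$ is asymptotic to a positive multiple of $t_n$, and Lyapunov's theorem applies to $S_n$. The term containing $Z$ is negligible at this scale.

*Part 4.* Let $n_j$ increase very rapidly. Let $\xi$ be symmetric, with
$$\mathbf P\big(|\xi|=\sqrt{n_j}\exp(\log^{3/4}n_j)\big)=n_j^{-2}.$$
Put the remaining mass on two points chosen to make the variance one. All moments of order less than four are finite.

For $n=n_j$, the number of entries at the $j$th level tends in law to a Poisson variable of mean one. Each of them adds $(1+o(1))\log^{3/4}n$ to $S_n$. Higher levels are absent with probability $1-o(1)$. Lower levels contribute variance at most $\log n$, if $n_j$ grows fast enough. Theorem 1.4 now gives the Poisson limit at the scale $\log^{3/4}n$. ∎
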